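\documentclass[conference]{IEEEtran}
\usepackage{amssymb,amsmath}
\newtheorem{Theo}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bX}{\mathbf{X}}

\begin{document}
\title{A Complete Set of Single-letter Invariants for Correlated Sources over Multiple Access Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
No single-letter expression is known for the rate at which a pair of correlated sources can be sent over a multiple access channel. Converse bounds describe the pair by its entropies and by some measure of correlation, such as the maximal correlation used by Kang and Ulukus. In this paper, we determine exactly which properties of the pair the rate depends on. Once the common part is fixed and the private randomness is removed, a joint distribution matrix is, in a unique way, a Kronecker product of indecomposable matrices. We show that two pairs have the same rate over every multiple access channel if and only if they have the same three entropies and the same expected number of factors of each kind. If the entropies agree and the factors do not, each pair is strictly better than the other over some deterministic channel. Consequently, no fixed finite list of continuous correlation measures determines the rate. The proof rests on a data processing inequality for the number of factors, which we obtain by spectrum analysis.
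\end{abstract}

\section{Introduction}\label{intro}
Two encoders observe the two components of $n$ independent identically distributed (i.i.d.) samples of a finite-valued pair $(U,V)$ with distribution $P$. We call such a pair a \emph{source}. The encoders use a discrete memoryless multiple access channel $W$ a total of $N$ times, and the receiver must recover $(U^n,V^n)$. Let $\kappa(P,W)$ be the largest limiting value of $n/N$ for which the error probability can be made to vanish as $n\to\infty$. What must one know about $P$ in order to know $\kappa(P,W)$ for every $W$?

With one encoder, the answer is the entropy. With two encoders and orthogonal links, it is the triple $H(U)$, $H(V)$, $H(U,V)$ \cite{SW1}. The same triple suffices for every channel if the source consists of a common part and two independent private parts \cite{SW2}. Cover, El Gamal and Salehi \cite{CES} showed that correlation of other kinds can be carried into the channel inputs with profit. They gave a single-letter sufficient condition and an $n$-letter characterization. Dueck \cite{Dueck} showed that the sufficient condition is not necessary, and Padakandla \cite{Pad} developed his example into a general coding scheme.

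Converse results have proceeded by adding a measure of correlation to the entropies. Kang and Ulukus \cite{KU1,KU2} used the singular values of the normalized joint distribution matrix. Later bounds use auxiliary variables that make $U$ and $V$ conditionally independent \cite{LW,GGY}. For the related problem of generating one pair of channel inputs, there are hypercontractive bounds \cite{KA} and approximation algorithms \cite{GKS,DMN}. None of these results tells us whether the list of relevant measures ever ends.

In this paper, we give the complete list. To each source $P$ we attach numbers $\nu_P(R)$, one for each indecomposable source $R$. Only finitely many are non-zero, and they can be read off the matrix $P$. We prove that the function $\kappa(P,\cdot)$ and the data
\begin{equation}\label{inv}
H(U),\quad H(V),\quad H(U,V),\quad \nu_P
\end{equation}
determine each other. Moreover, two sources with the same entropies are either equivalent or incomparable. Thus, at given entropies, no form of correlation is better than another over all channels, not even a common part. We do not evaluate $\kappa(P,W)$ for a given channel.

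The difficulty is that encoders act on long blocks, and a block code could conceivably trade one form of correlation for another. We show that it cannot do so without loss. A correlation that can be split off a long block must already be a factor of the individual letters. G\'acs and K\"orner \cite{GK} proved a statement of this type for common bits.

The closest earlier work is that of Marton \cite{Mar1,Mar2}, who studied exact stationary isomorphisms of correlated sources by spectrum analysis. Our codes are block codes that are invertible only up to $o(n)$ bits, and our sources are arbitrary. One step of our proof shows that a map which nearly preserves the singular functions depends on few letters. This idea comes from the work on secure non-interactive simulation \cite{KMN,Aga,Bhu}, and it relies on a theorem of Kindler and Safra \cite{KS}.

\section{Some Preliminaries}\label{pre}
In this section, we define $\nu_P$. We identify a source with its joint distribution matrix, which has no zero rows or columns. Two sources are \emph{isomorphic} if they differ by a relabeling of each alphabet. The $1\times1$ source is \emph{trivial}. Logarithms are to base $2$.

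As in \cite{Wit,KU1}, let $\tilde P=P_U^{-\frac12}PP_V^{-\frac12}$, where $P_U$ and $P_V$ are the diagonal matrices of the marginals. Its singular values are $1=\lambda_1\ge\lambda_2\ge\cdots$. Its singular vectors give orthonormal \emph{singular functions} $\phi_a(U)$ and $\psi_a(V)$, with $\phi_1=\psi_1=1$ and
\begin{equation}\label{svd}
\frac{P(u,v)}{P(u)P(v)}=\sum_a\lambda_a\phi_a(u)\psi_a(v).
\end{equation}
In particular, $\E[\phi_a(U)|V]=\lambda_a\psi_a(V)$ and $\E[\psi_a(V)|U]=\lambda_a\phi_a(U)$.

A source is \emph{connected} if the bipartite graph of its support is connected. This is equivalent to $\lambda_2<1$ \cite{Wit}. A source is \emph{reduced} if no two rows and no two columns are proportional. A Kronecker product is connected, or reduced, if and only if all of its factors are.

For a general source, let $K$ be the connected component that contains $(U,V)$. This is the common part of \cite{GK}. Let $\bar U$ be the class of $U$ when proportional rows are merged, and define $\bar V$ by merging columns. Then
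\begin{equation}
P(u,v)=P(\bar u,\bar v)P(u|\bar u)P(v|\bar v),
\end{equation}
and $K$ is a function of $\bar U$ and also of $\bar V$. By (\ref{svd}), $\bar U$ and the values $\phi_a(U)$ with $\lambda_a>0$ determine each other. The law $\bar P$ of $(\bar U,\bar V)$ is reduced. Its conditional law $\bar P_k$ given $K=k$ is connected and reduced.

A \emph{decomposition} of a source is a list of independent pairs $(U_j,V_j)$ such that $(U_j)_j$ is a one-to-one function of $U$ and $(V_j)_j$ is a one-to-one function of $V$. Each pair in the list is a \emph{factor}. A non-trivial connected reduced source is \emph{prime} if it has no decomposition into two non-trivial factors. By induction on size, every connected reduced source decomposes into primes.

Zero entries will be removed by smoothing. For an integer $s\ge0$, let $P^{[s]}$ be the source with the marginals of $P$ and the normalized matrix $(\tilde P\tilde P^T)^s\tilde P$. It is the law of the two ends of a Markov chain of $2s+1$ steps in which every adjacent pair has law $P$.

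\begin{Lem}\label{smooth}
Let $P$ be connected and reduced. Then $P^{[s]}$ is reduced, it has the same decompositions as $P$, and its entries are positive for all large $s$.
\end{Lem}
\begin{IEEEproof}
Smoothing replaces $\lambda_a$ by $\lambda_a^{2s+1}$ in (\ref{svd}), which gives the first and last claims. The map $M\mapsto(MM^T)^sM$ is a bijection on real matrices of a given size, and it commutes with Kronecker products. Hence so does its inverse. The marginals are unchanged, so $P$ is a product of functions of the pairs $(u_j,v_j)$ if and only if $P^{[s]}$ is.
\end{IEEEproof}

The following theorem is an analogue of unique factorization for Cartesian products of graphs \cite{Sab}.

\begin{Theo}\label{ufd}
Let $P$ be connected and reduced, and let $(U_j,V_j)_j$ be a decomposition into primes. Then every factor of $P$ is, up to relabeling, the collection $(U_j,V_j)_{j\in S}$ for some set $S$. In particular, the decomposition into primes is unique.
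\end{Theo}
\begin{IEEEproof}
By Lemma \ref{smooth}, applied to $P$ and to its factors, we may assume that $P$ is positive. Let $(U'_l,V'_l)_l$ be any other decomposition. Let $A_{jl}$ be the finest variable that is a function of $U_j$ and also of $U'_l$. Define $B_{jl}$ from $V_j$ and $V'_l$ in the same way.

Let $d(v,v')$ be the relative entropy between the laws of $U$ given $V=v$ and given $V=v'$. It is positive for $v\ne v'$, and it is additive over the factors of any decomposition. Call $(v,v')$ a \emph{step} if $v\neq v'$ and no third letter $w$ satisfies
\begin{equation}
d(v,w)+d(w,v')=d(v,v').
\end{equation}
By induction on $d(v,v')$, any two letters are joined by a sequence of steps. A step changes exactly one coordinate in each decomposition, since otherwise we could form $w$ by making only one of the changes. If these coordinates are $j$ and $l$, then the ratio $P(u|v)/P(u|v')$ is a function of $u_j$ and also of $u'_l$. It is therefore a function of $A_{jl}$.

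Fix $j$ and two values $b,b'$ of $V_j$. Join a letter with $v_j=b$ to a letter with $v_j=b'$ by steps, and multiply the ratios of those steps that change coordinate $j$. The product is $P(u_j|b)/P(u_j|b')$, which is thus a function of $(A_{jl})_l$. These ratios determine $u_j$, because the factor is reduced. Hence $(A_{jl})_l$ determines $U_j$, and likewise $(B_{jl})_l$ determines $V_j$.

The pairs $(A_{jl},B_{jl})$ with different $l$ are independent, so they form a decomposition of $(U_j,V_j)$. Since this factor is prime, one of them is a relabeling of it and the others are trivial. The same argument shows that, for fixed $l$, the pairs $(A_{jl},B_{jl})$ form a decomposition of $(U'_l,V'_l)$. This proves the theorem.
\end{IEEEproof}

For a prime $R$, taken up to isomorphism, we now define
\begin{equation}
\nu_P(R)\triangleq\sum_k Pr(K=k)\,(\text{multiplicity of $R$ in }\bar P_k).
\end{equation}
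Writing $H_R$ and $I_R$ for quantities computed under $R$, we have
\begin{align}
I(U;V)&=H(K)+\textstyle\sum_R\nu_P(R)I_R(U;V),\label{id1}\\
H(\bar U)&=H(K)+\textstyle\sum_R\nu_P(R)H_R(U),\label{id2}\\
H(\bar U|V)&=\textstyle\sum_R\nu_P(R)H_R(U|V),\label{id3}
\end{align}
and the same with $U$ and $V$ exchanged. For every prime, $I_R(U;V)>0$ and $H_R(U|V)>0$.

Given $K^n=k^n$, the pair $(\bar U^n,\bar V^n)$ consists of independent prime factors. We call them the \emph{pieces} of the block.

\section{A Criterion for Factors}\label{crit}
In this section, we express the property of being a factor by Markov conditions. We use the following \emph{star experiment}, with parameters $s$ and $r$. Draw $V$, and from it run $r$ conditionally independent chains $V\to U\to V\to\cdots\to U$ of $2s+1$ steps each, using the conditional laws of $P$. Let $\bU=(U^{(1)},\dots,U^{(r)})$ be the ends of the chains. Each pair $(U^{(a)},V)$ has law $P^{[s]}$. The \emph{mirror image} of a statement is obtained by exchanging the two terminals.

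\begin{Theo}\label{test}
Let $P$ be connected and reduced, let $P^{[s]}$ be positive, and let $r\ge\max(|\mathcal U|,|\mathcal V|)$. Let $Q$ be a reduced source on $\mathcal X\times\mathcal Y$. Suppose that $F:\mathcal U\to\mathcal X$ and $G:\mathcal V\to\mathcal Y$ satisfy
\begin{gather}
Pr(G(V)=y\,|\,U)=Q(y|F(U))\quad\text{for all }y,\label{c1}\\
I\big(G(V);\bU\,\big|\,F(U^{(1)}),\dots,F(U^{(r)})\big)=0,\label{c2}
\end{gather}
and the mirror images of these conditions. Then $(F(U),G(V))$ has the law of one connected component of $Q$, and it is a factor of $P$.
\end{Theo}

Condition (\ref{c1}) and its mirror image are not enough. For example, they hold when each terminal outputs the modulo-two sum of two letters of a doubly symmetric binary source.

\begin{IEEEproof}
Put $X=F(U)$ and $Y=G(V)$. By (\ref{c1}) and its mirror image, $(X,Y)$ has the same conditional laws as $Q$ in both directions. Its law is therefore a mixture of components of $Q$. Its support is connected, so only one component occurs.

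We work under $P^{[s]}$ from now on. Let $p(u,v)$ and $q(x,y)$ be the densities of $(U,V)$ and $(X,Y)$ with respect to the products of their marginals. Both are positive. Put
\begin{equation}
L(u,v)=p(u,v)/q(F(u),G(v)).
\end{equation}
Applying (\ref{c1}) and its mirror image along a chain, we get $U\to X\to Y$ and $V\to Y\to X$ under $P^{[s]}$. Equivalently, for all $u,v,x,y$,
\begin{equation}\label{one}
\E[L(u,V)|Y=y]=1,\qquad \E[L(U,v)|X=x]=1.
\end{equation}
Define
\begin{equation}
M_y(u_1,\dots,u_r)=\E\Big[\prod_{a=1}^rL(u_a,V)\,\Big|\,Y=y\Big].
\end{equation}
With $x_a=F(u_a)$, the star experiment gives
\begin{equation}
Pr(Y=y,\bU=\mathbf u)=P(y)M_y(\mathbf u)\prod_aP(u_a)q(x_a,y).
\end{equation}
By the second identity in (\ref{one}), the conditional probability of $\mathbf u$ given $y$ and $x_1,\dots,x_r$ is $M_y(\mathbf u)\prod_aP(u_a|x_a)$. Thus (\ref{c2}) says that $M_y$ does not depend on $y$. Averaging out arguments by (\ref{one}), we see that the same holds for products of fewer than $r$ terms.

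Hence the random vector $V'=(L(u,V))_{u\in\mathcal U}$ has the same moments up to order $r$ given every value of $Y$. It takes at most $r$ values. On a set of at most $r$ points, every function is a polynomial of degree less than $r$. Therefore $V'$ is independent of $Y$. In the same way, $U'=(L(U,v))_{v\in\mathcal V}$ is independent of $X$.

By construction, $L(U,V)$ is a function of $(U',V')$. So $p$ is a function of $(X,Y)$ times a function of $(U',V')$. Since the source is reduced, $(X,U')$ determines $U$ and $(Y,V')$ determines $V$. Both marginals also factor, by the independence just shown. Thus $(X,Y)$ and $(U',V')$ form a decomposition of $P^{[s]}$, and by Lemma \ref{smooth} they form a decomposition of $P$.
\end{IEEEproof}

\section{A Data Processing Inequality for\\ i.i.d. Sequences}\label{iid}
Let $(U^n,V^n)$ be i.i.d. with law $P$. Let $(X,Y)$ be a second source, with law $Q$ and common part $K'$. We consider a sequence of block lengths $n\to\infty$ and output lengths $m$ with $m/n\to c>0$. The symbol $\approx$ denotes equality up to $o(n)$. The index $J$ is uniform on $\{1,\dots,m\}$ and independent of everything else.

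A sequence $\Gamma^m$ on a fixed alphabet is \emph{almost i.i.d.} if $H(\Gamma^m)\approx mH(\Gamma_J)$. If $\Gamma'_i$ is a fixed function of $\Gamma_i$, then
\begin{equation}\label{sub}
H(\Gamma'^m)\le mH(\Gamma'_J),\quad H(\Gamma^m|\Gamma'^m)\le mH(\Gamma_J|\Gamma'_J).
\end{equation}
For an almost i.i.d. sequence both bounds are tight up to $o(n)$, so $\Gamma'^m$ is almost i.i.d. as well.

We say that $Q$ can be \emph{split off} $P$ at rate $c$ if there are functions $X^m,A$ of $U^n$ and functions $Y^m,B$ of $V^n$ with the following properties. The sequence $(X^m,Y^m)$ is almost i.i.d., the law of $(X_J,Y_J)$ tends to $Q$, and
\begin{multline}\label{split}
H(U^n|X^m,A)+H(V^n|Y^m,B)\\+I(X^m,Y^m;A,B)\approx0.
\end{multline}
Nothing else is assumed about the remainder $(A,B)$.

We need one lemma before the theorem. A function of independent variables has \emph{degree} at most $d$ if it is a sum of functions of at most $d$ variables each.

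\begin{Lem}\label{junta}
Fix $d$, $\alpha>0$ and a finite set $\mathcal A\subset\mathbb R$. There are constants $D$, $C$ and $\epsilon_0>0$ with the following property. Let $h_0$ have degree at most $d$ in any number of independent variables whose atoms have probability at least $\alpha$. Let $h$ be an $\mathcal A$-valued random variable with $\E(h-h_0)^2\le\epsilon\le\epsilon_0$. Then, with probability at least $1-C\epsilon$, $h$ equals a function of at most $D$ of the variables.
\end{Lem}
This is a form of the Kindler--Safra theorem \cite{KS}; see also \cite{DFH,Bhu}. A proof is included in the Appendix.

\begin{Theo}\label{dpi}
If $Q$ can be split off $P$ at rate $c$, then $cH(K')\le H(K)$ and
\begin{equation}\label{main1}
c\,\nu_Q(R)\le\nu_P(R)\qquad\text{for every prime }R.
\end{equation}
\end{Theo}
\begin{IEEEproof}
We first derive approximate forms of (\ref{c1}) and (\ref{c2}) for a typical output letter. We then make them exact, and finally we count pieces.

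\emph{Step 1: approximate conditions.} By (\ref{split}), $nH(U)\approx mH(X)+H(A)$, and similarly for $V$ and for the pair $(U,V)$. For any pair of variables, put
\begin{equation}
\tau(U,V)=H(V)+r(s+1)H(U|V)+rsH(V|U).
\end{equation}
This is the joint entropy of all the nodes in the star experiment. It follows that
\begin{equation}\label{tau}
n\tau(U,V)\approx m\tau(X,Y)+\tau(A,B).
\end{equation}
Run the star experiment for $(U^n,V^n)$, and apply the given functions at every node. Let $\Gamma_i$ be the list of the $i$-th output letters at all nodes, and let $\Theta$ be the list of all remainders. By (\ref{split}), $H(\Gamma^m,\Theta)\approx n\tau(U,V)$. The chain rule along the star gives
\begin{equation}
H(\Gamma^m)\le m\tau(X,Y)+o(n),\qquad H(\Theta)\le\tau(A,B).
\end{equation}
Comparing with (\ref{tau}), we obtain
\begin{equation}\label{tree}
H(\Gamma^m)\approx m\tau(X,Y),\qquad I(\Gamma^m;\Theta)\approx0.
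\end{equation}
Let $Y^m$ be the output at the center. Let $\bU^n$ and $\bX^m$ be the source and output sequences at the $r$ ends. Since $H(\bU^n|\bX^m,\Theta)\approx0$, (\ref{tree}) gives
\begin{align}
mH(Y_J|J,\bU^n)&\ge H(Y^m|\bU^n)\nonumber\\
&\ge H(Y^m|\bX^m)-o(n).\label{key}
\end{align}

First take $s=0$ and $r=1$. The right side of (\ref{key}) is then $mH(Y|X)-o(n)$, so $I(Y_J;J,U^n|X_J)\to0$. By Pinsker's inequality,
\begin{equation}\label{a1}
\E\sum_y\big|Pr(Y_J=y|J,U^n)-Q(y|X_J)\big|\to0.
\end{equation}
The mirror image holds as well.

Now take any fixed $s$ and $r$. Applying (\ref{a1}) and its mirror image edge by edge, we find that the law of $\Gamma_J$ tends to that of the star experiment for $Q$. By (\ref{tree}), $\Gamma^m$ is almost i.i.d. Hence
\begin{equation}
H(Y^m|\bX^m)\approx mH(Y|\bX)=mH(Y|\bar\bX),
\end{equation}
where the last two entropies refer to the star experiment for $Q$. Then (\ref{key}) gives $I(Y_J;J,\bU^n|\bar\bX_J)\to0$. Since $K^n$ is a function of $\bU^n$,
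\begin{equation}\label{a2}
I(\bar Y_J;\bU^n|\bar\bX_J,J,K^n)\to0,
\end{equation}
and again the mirror image holds.

\emph{Step 2: exact conditions.} Call $(i,k^n)$ \emph{good} if the quantities in (\ref{a1}), (\ref{a2}) and their mirror images, computed given $J=i$ and $K^n=k^n$, are at most $\epsilon_n$. If $\epsilon_n\to0$ slowly enough, $(J,K^n)$ is good with probability tending to one. Fix a good pair and condition on $K^n=k^n$.

Let $\phi$ be a singular function of $Q$ with singular value $\lambda>0$, and put $h=\phi(X_i)$. Define $Th=\E[\E[h|V^n]|U^n]$. By (\ref{a1}) and its mirror image,
\begin{equation}\label{eig}
\|Th-\lambda^2h\|_2=o(1).
\end{equation}
Let $\rho<1$ bound the second singular values of the primes in $P$. The self-adjoint operator $T$ vanishes on the orthogonal complement of the functions of $\bar U^n$. On functions of $\bar U^n$, it is the Kronecker product of the corresponding operators for the pieces. A product of eigenfunctions with $t$ non-constant terms therefore has eigenvalue at most $\rho^{2t}$.

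Choose $d$ such that $\rho^{2d}\le\lambda^2/2$ for every positive singular value $\lambda$ of $Q$. By (\ref{eig}), $h$ is within $o(1)$ in mean square of a function of degree at most $d$ in the $U$-components of the pieces. Lemma \ref{junta} applies to $h$. The values $\phi(X_i)$ determine $\bar X_i$, and the same reasoning applies to $\bar Y_i$. Hence there are a set $S$ of pieces and functions $F,G$ such that
\begin{equation}\label{near}
Pr\big(\bar X_i=F(U_S),\ \bar Y_i=G(V_S)\big)=1-o(1),
\end{equation}
where $(U_S,V_S)$ denotes the pieces in $S$. The size of $S$ is bounded by a constant that depends only on $P$ and $Q$. We may therefore fix $s$ and $r$ in advance so that they meet the requirements of Theorem \ref{test} for every possible law of $(U_S,V_S)$.

Replace $\bar X_i$ and $\bar Y_i$ by $F(U_S)$ and $G(V_S)$ at every node. By (\ref{near}) and Fano's inequality, this changes the conditional mutual information in (\ref{a2}) by $o(1)$. Together with (\ref{a1}), this shows that $F$ and $G$ satisfy (\ref{c1}), (\ref{c2}) and their mirror images up to $o(1)$, for the sources $(U_S,V_S)$ and $\bar Q$. There are only finitely many possibilities for the law of $(U_S,V_S)$ and for $F$ and $G$. So for large $n$ the conditions hold exactly.

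By Theorems \ref{test} and \ref{ufd}, $(F(U_S),G(V_S))$ is a relabeling of the pieces in some set $S_i\subset S$. Its law is $\bar Q_{k'_i}$ for a component $k'_i$. Both $S_i$ and $k'_i$ are determined by $(i,k^n)$.

\emph{Step 3: counting.} Let $K'_i$ be the component of $Q$ that contains $X_i$. The sequence $K'^m$ is almost i.i.d. By Step 2, it agrees with a function of $K^n$ except in $o(n)$ positions on average. By Fano's inequality, $mH(K')\le nH(K)+o(n)$, which is the first claim.

For a piece $t$, let $N_t$ be the number of $i$ for which $(i,K^n)$ is good and $t\in S_i$. The law of $K'_J$ tends to that of $K'$, so
\begin{equation}\label{cnt}
\E\sum_{t\text{ of type }R}N_t\approx m\nu_Q(R).
\end{equation}
Put $w_t=H_R(U|V)$ when $t$ has type $R$. By (\ref{sub}) and the mirror image of (\ref{key}) with $s=0$ and $r=1$,
\begin{align}
H(\bar X^m|V^n)&\ge H(X^m|V^n)-H(X^m|\bar X^m)\nonumber\\
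&\ge mH(\bar X|Y)-o(n)\approx\E\sum_tw_tN_t,
\end{align}
where the last step uses (\ref{id3}) and (\ref{cnt}). On the other hand, except in $o(n)$ positions on average, $\bar X^m$ is a function of $K^n$ and of the $U$-components of the pieces with $N_t\ge1$. Hence
\begin{equation}
H(\bar X^m|V^n)\le\E\sum_tw_t\min(N_t,1)+o(n).
\end{equation}
The weights $w_t$ are bounded away from zero, so $\E\sum_t(N_t-1)^+=o(n)$. The expected number of pieces of type $R$ is $n\nu_P(R)$. Thus (\ref{cnt}) gives $m\nu_Q(R)\le n\nu_P(R)+o(n)$.
\end{IEEEproof}

Taking $Q=R$ gives $\nu_P(R)$ an operational meaning. It is the supremum of the rates at which the prime $R$ can be split off $P$, and it is approached by collecting the pieces of type $R$.

\section{A Necessary and Sufficient Condition}\label{mainsec}
We now return to the multiple access channel and state our main result.

\begin{Theo}\label{main}
Let $P$ and $Q$ be non-trivial sources.
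\begin{enumerate}
\item $\kappa(P,W)=\kappa(Q,W)$ for every $W$ if and only if $P$ and $Q$ have the same invariants (\ref{inv}).
\item If the three entropies agree and $\nu_P\ne\nu_Q$, then there are deterministic channels $W$ and $W'$ with
\begin{equation}
\kappa(P,W)<\kappa(Q,W),\quad\kappa(P,W')>\kappa(Q,W').
\end{equation}
\end{enumerate}
\end{Theo}
\begin{IEEEproof}
\emph{Sufficiency in part 1.} Suppose that the invariants agree. By (\ref{id1}) and (\ref{id2}), we have $H(K)=H(K')$, $H(U|\bar U)=H(X|\bar X)$ and $H(V|\bar V)=H(Y|\bar Y)$. Fix $\delta>0$ and let $n=\lfloor m/(1+\delta)\rfloor$. We convert $n$ letters of $P$ into $m$ letters of $Q$, using randomness $\Omega$ that is independent of the source and known to all three terminals.

First, $\Omega$ assigns to each $k^n$ an independent sequence drawn i.i.d. from the law of $K'$. Both encoders take as $K'^m$ the sequence assigned to $K^n$.

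Second, $K'^m$ specifies a list of slots, one for each prime factor of each $\bar Q_{K'_i}$. The encoders fill the slots of type $R$, in order, with the pieces of type $R$ of their block. Any remaining slots receive fresh samples of $R$ from $\Omega$. This defines $\bar X^m$ at the first encoder and $\bar Y^m$ at the second.

Third, $\Omega$ assigns to each $(u^n,\bar x^m)$ an independent sample from $\prod_iQ(x_i|\bar x_i)$. The first encoder takes as $X^m$ the sample assigned to $(U^n,\bar X^m)$. The second encoder forms $Y^m$ in the same way.

The pair $(X^m,Y^m)$ is exactly i.i.d. with law $Q$. We claim that $U^n$ can be recovered from $(X^m,\Omega)$ with probability tending to one. There are $2^{nH(K)+o(n)}$ typical sequences $k^n$, and a wrong one is assigned a given typical $K'^m$ with probability $2^{-mH(K)+o(n)}$. So $K^n$ is recovered; if $H(K)=0$, there is nothing to recover. By the law of large numbers, every piece has received a slot, so $\bar U^n$ is recovered. The same collision argument, applied to the $2^{nH(U|\bar U)+o(n)}$ sequences that are typical given $\bar U^n$, recovers $U^n$. Likewise, $V^n$ is recovered from $(Y^m,\Omega)$.

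Following this conversion with a code for $Q$, and fixing the best value of $\Omega$, we get $\kappa(P,W)\ge\kappa(Q,W)/(1+\delta)$. Letting $\delta\to0$ and exchanging $P$ and $Q$ gives equality.

\emph{Part 2.} Let $H>0$ be the common joint entropy, and fix a small $\delta>0$. Let $\mathcal T\subset\mathcal X^\ell\times\mathcal Y^\ell$ consist of the pairs of positive probability whose joint type is within $\delta$ of $Q$ in total variation. Choose $\ell\ge1/\delta$ so that $\mathcal T$ has probability at least $1-\delta$ under $Q^{\otimes\ell}$. Then $\log|\mathcal T|\le\ell(H+O(\delta))$. Put
\begin{equation}
b=\lceil\delta\ell\log(|\mathcal X||\mathcal Y|)\rceil+1=O(\delta\ell).
\end{equation}
In one use of the channel $W_\delta$, the first user sends a block in $\mathcal X^\ell$, the second sends a block in $\mathcal Y^\ell$, and each also sends $b$ bits. The receiver gets all the bits. It gets the two blocks if they form a pair in $\mathcal T$, and an erasure otherwise.

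We have $\kappa(Q,W_\delta)\ge\ell$. Indeed, if the blocks are sent uncoded, they leave an uncertainty of less than $b$ bits per channel use. Slepian--Wolf coding \cite{SW1} over the two bit links removes it.

Suppose that $\kappa(P,W_\delta)\ge\ell$ for all small $\delta$. For each $\delta$, take a code with error probability at most $\delta$, with $n\ge1/\delta$, and with $n\ge(1-\delta)m$, where $m=\ell N$. Let $X^m$ and $Y^m$ be the concatenated input blocks, $Z^N$ the channel output, and $e$ the expected fraction of erasures. By Fano's inequality,
\begin{align}
n(H-O(\delta))\le H(Z^N)&\le N\big(1+(1-e)\log|\mathcal T|+2b\big)\nonumber\\
&\le m\big((1-e)H+O(\delta)\big).
\end{align}
Hence $m/n=1+O(\delta)$ and $e=O(\delta)$. The law of $(X_J,Y_J)$ is therefore within $O(\delta)$ of $Q$.  Also,
\begin{equation}
H(X^m,Y^m)\ge H(Z^N)-2bN\ge m(H-O(\delta)).
\end{equation}
As $\delta\to0$, the sequence $(X^m,Y^m)$ is almost i.i.d. Since the entropies of $P$ and $Q$ agree,
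\begin{equation}
H(U^n|X^m)=nH(U)-H(X^m)\approx0,
\end{equation}
and similarly $H(V^n|Y^m)\approx0$. So $Q$ is split off $P$ at rate $1$, with constant $A$ and $B$. Theorem \ref{dpi} gives $H(K')\le H(K)$ and $\nu_Q\le\nu_P$. But $I(X;Y)=I(U;V)$, so (\ref{id1}) forces $\nu_Q=\nu_P$, a contradiction. Some $W_\delta$ thus serves as $W$. Exchanging $P$ and $Q$ gives $W'$.

\emph{Necessity in part 1.} The values of $\kappa(P,W)$ on pairs of orthogonal noiseless links determine the Slepian--Wolf region of $P$, and hence the three entropies. Part 2 then gives $\nu_P=\nu_Q$.
\end{IEEEproof}

For rational matrices, the condition in part 1 can be checked in finite time. The factors are found by exhaustive search, and equality of two entropies is an identity between products of rational powers.

\begin{Cor}\label{gen}
Two connected reduced sources have the same rate over every channel if and only if they are isomorphic. Consequently, let $|\mathcal U|,|\mathcal V|\ge2$, and let $\Phi$ be any continuous map from the positive sources on $\mathcal U\times\mathcal V$ to $\mathbb R^d$, with $d<|\mathcal U||\mathcal V|-1$. Then there are $P$, $Q$ and $W$ with $\Phi(P)=\Phi(Q)$ and $\kappa(P,W)\ne\kappa(Q,W)$.
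\end{Cor}
\begin{IEEEproof}
A connected reduced source is determined by its prime factors. A small ball around a positive reduced source with distinct entries consists of pairwise non-isomorphic connected reduced sources. The ball has dimension $|\mathcal U||\mathcal V|-1$, so $\Phi$ is not injective on it, by invariance of domain.
\end{IEEEproof}

The same invariants answer the isomorphism question of \cite{Mar1,Mar2} for all finite sources. We claim no novelty for the cases treated in those papers.

\begin{Cor}
The doubly infinite i.i.d. process with law $P$ can be transformed into the one with law $Q$, by an invertible stationary code at each terminal, if and only if the invariants (\ref{inv}) agree.
\end{Cor}
\begin{IEEEproof}
Such codes preserve the three entropies. Approximating them by codes with finite windows gives block maps whose outputs differ from an i.i.d. sequence with law $Q$ in $o(n)$ positions on average. So $Q$ is split off $P$ at rate $1$, and $\nu_P=\nu_Q$ as above.

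For the converse, we use three known facts. Two i.i.d. processes of equal entropy are isomorphic \cite{Orn}. An i.i.d. process $U$ is isomorphic, by a code that keeps $\bar U$, to $\bar U$ together with an independent i.i.d. process of entropy $H(U|\bar U)$ \cite{Tho}. Two stationary point processes of equal intensity that are functions of one ergodic process can be matched by a stationary rule (Hopf's lemma; see \cite{KM}).

The second fact detaches two private processes, which are independent of each other and of $(\bar U,\bar V)$. The first fact converts them into the private processes of $Q$, and converts $K$ into $K'$. The third moves the pieces of each type into the slots of that type.
\end{IEEEproof}

\section{Some Simple Examples}
Our first example is the binary source
\begin{equation}
R=\left[\begin{array}{cc}1/3&1/6\\1/6&1/3\end{array}\right]\nonumber
\end{equation}
from \cite{KU1}. It is prime, and $\lambda_2=1/3$. Let $P$ consist of a common part of entropy $I_R(U;V)$ and two independent private parts of entropy $H_R(U|V)$ each. Then $P$ has the same entropies as $R$ and has $\lambda_2=1$, while $\nu_P=0$. By Theorem \ref{main}, each of the two sources is strictly better than the other over some deterministic channel. More generally, a source is equivalent to a collection of common and private bits if and only if $\nu_P=0$, that is, if and only if $U$ and $V$ are independent given $K$.

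Our second example shows that the whole spectrum is not enough. In a projective plane of order $9$, let $(U,V)$ be a uniformly chosen incident pair of a point and a line. For every such plane, $H(U)=H(V)=\log91$ and $H(U,V)=\log910$. The singular values are $1$ and $3/10$, the latter with multiplicity $90$. The source is connected and reduced, and non-isomorphic planes of order $9$ exist. By Theorem \ref{main} and Corollary \ref{gen}, two such planes give incomparable sources. No bound that uses only the entropies and the singular values can separate them.

Our last example is an equivalence. In $P$, the terminals share a fair bit and also observe one independent sample of $R$. In $Q$, they share a fair bit, and they observe two independent samples of $R$ if the bit is $0$ and none if it is $1$. The entropies agree and $\nu_P(R)=\nu_Q(R)=1$, so the two sources have the same rate over every channel. Yet $1/9$ is a singular value of $\tilde Q$ and not of $\tilde P$. Thus the spectrum also records features that no channel can detect.

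\section{Conclusion}
We determined how the transmission rate over multiple access channels depends on the source. It depends on the three entropies and on the expected number of prime factors of each kind, and on nothing less. The main tool was a data processing inequality which shows that block codes cannot create prime factors without loss. The result concerns two encoders and vanishing error probability, and it gives no formula for the rate over a fixed channel. We do not know the corresponding invariants for three or more encoders, where linear relations among the sources allow invertible block codes that mix many letters.

\appendix[Proof of Lemma \ref{junta}]
We may assume that $|\mathcal A|\ge2$. Let $\gamma$ be the least distance between points of $\mathcal A$, and let $\xi$ be the list of independent variables. We use the hypercontractive inequality $\|g\|_4\le\beta\|g\|_2$ for functions $g$ of degree at most $d$, where $\beta$ depends only on $d$ and $\alpha$ \cite[Ch. 10]{OD}. Put $\eta=(2\beta)^{-4}$ and $\epsilon_0=\min(1,\eta\gamma^2/72)$.

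Let $h_1$ be $h_0$ rounded to a nearest point of $\mathcal A$. Then $\|h_1-h_0\|_2\le\sqrt\epsilon$ and $Pr(h\ne h_1)\le4\epsilon/\gamma^2$. For a set $S$, let $\xi^S$ be $\xi$ with the variables in $S$ drawn afresh. Put
\begin{equation}
\Delta_a=h_a(\xi)-h_a(\xi^S),\qquad \theta(S)=Pr(\Delta_1\ne0).
\end{equation}
The function $\theta$ is subadditive on disjoint sets. The function $\Delta_0$ has degree at most $d$ in the old and new variables, and $\|\Delta_1-\Delta_0\|_2\le2\sqrt\epsilon$. By H\"older's inequality on the event $\Delta_1\ne0$,
\begin{align}
\|\Delta_1\|_2&\le\theta(S)^{1/4}\|\Delta_0\|_4+2\sqrt\epsilon\nonumber\\
&\le\beta\theta(S)^{1/4}\big(\|\Delta_1\|_2+2\sqrt\epsilon\big)+2\sqrt\epsilon.
\end{align}
If $\theta(S)\le\eta$, this gives $\|\Delta_1\|_2\le6\sqrt\epsilon$. Hence
\begin{equation}\label{gap}
\theta(S)\le\eta\quad\Longrightarrow\quad\theta(S)\le36\epsilon/\gamma^2\le\eta/2.
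\end{equation}

Call variable $j$ \emph{light} if $\theta(\{j\})\le\eta$, and \emph{heavy} otherwise. Add the light variables to $S$ one at a time. By subadditivity and (\ref{gap}), the bound $\theta(S)\le36\epsilon/\gamma^2$ holds at every stage. Fixing the best fresh values at the end, we find a function of the heavy variables that equals $h$ with probability at least $1-40\epsilon/\gamma^2$.

It remains to count the heavy variables. If $j$ is heavy and $S=\{j\}$, then $\|\Delta_0\|_2\ge\gamma\sqrt\eta-2\sqrt\epsilon\ge\gamma\sqrt\eta/2$. Since $h_0$ has degree at most $d$, the sum of $\|\Delta_0\|_2^2$ over all singletons $S$ is at most $2d\|h_0\|_2^2$. So the number of heavy variables is at most
\begin{equation}
D=\frac{8d\,\big(1+\max_{a\in\mathcal A}|a|\big)^2}{\gamma^2\eta}.
\end{equation}
\hfill$\blacksquare$

\begin{thebibliography}{99}
\bibitem{SW1} D. Slepian and J. K. Wolf, ``Noiseless coding of correlated information sources,'' \emph{IEEE Trans. Inf. Theory}, vol. 19, 1973.
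\bibitem{SW2} D. Slepian and J. K. Wolf, ``A coding theorem for multiple access channels with correlated sources,'' \emph{Bell Syst. Tech. J.}, vol. 52, 1973.
\bibitem{CES} T. M. Cover, A. El Gamal, and M. Salehi, ``Multiple access channels with arbitrarily correlated sources,'' \emph{IEEE Trans. Inf. Theory}, vol. 26, 1980.
\bibitem{Dueck} G. Dueck, ``A note on the multiple access channel with correlated sources,'' \emph{IEEE Trans. Inf. Theory}, vol. 27, 1981.
\bibitem{Pad} A. Padakandla, ``Communicating correlated sources over MAC and interference channels II: Joint source-channel coding,'' \emph{IEEE Trans. Inf. Theory}, vol. 67, 2021.
\bibitem{KU1} W. Kang and S. Ulukus, ``A single-letter upper bound for the sum rate of multiple access channels with correlated sources,'' arXiv preprint, Nov. 2005.
\bibitem{KU2} W. Kang and S. Ulukus, ``A new data processing inequality and its applications in distributed source and channel coding,'' \emph{IEEE Trans. Inf. Theory}, vol. 57, 2011.
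\bibitem{LW} A. Lapidoth and M. Wigger, ``A necessary condition for the transmissibility of correlated sources over a MAC,'' in \emph{Proc. IEEE ISIT}, 2016.
\bibitem{GGY} B. G\"uler, D. G\"und\"uz, and A. Yener, ``Lossy coding of correlated sources over a multiple access channel: Necessary conditions and separation results,'' arXiv:1612.05225.
\bibitem{KA} S. Kamath and V. Anantharam, ``On non-interactive simulation of joint distributions,'' arXiv:1505.00769.
\bibitem{GKS} B. Ghazi, P. Kamath, and M. Sudan, ``Decidability of non-interactive simulation of joint distributions,'' in \emph{Proc. IEEE FOCS}, 2016.
\bibitem{DMN} A. De, E. Mossel, and J. Neeman, ``Non interactive simulation of correlated distributions is decidable,'' in \emph{Proc. ACM-SIAM SODA}, 2018.
\bibitem{GK} P. G\'acs and J. K\"orner, ``Common information is far less than mutual information,'' \emph{Probl. Control Inf. Theory}, vol. 2, 1973.
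\bibitem{Mar1} K. Marton, ``The problem of isomorphy for general discrete memoryless stationary correlated sources,'' \emph{Z. Wahrsch. Verw. Gebiete}, vol. 53, 1980.
\bibitem{Mar2} K. Marton, ``The structure of isomorphisms of discrete memoryless correlated sources,'' \emph{Z. Wahrsch. Verw. Gebiete}, vol. 56, 1981.
\bibitem{KMN} H. A. Khorasgani, H. K. Maji, and H. H. Nguyen, ``Secure non-interactive simulation: Feasibility and rate,'' in \emph{Proc. EUROCRYPT}, 2022.
\bibitem{Aga} P. Agarwal \emph{et al.}, ``Secure non-interactive reduction and spectral analysis of correlations,'' in \emph{Proc. EUROCRYPT}, 2022.
\bibitem{Bhu} K. Bhushan, A. K. Misra, V. Narayanan, and M. Prabhakaran, ``Secure non-interactive reducibility is decidable,'' in \emph{Proc. TCC}, 2022.
\bibitem{KS} G. Kindler and S. Safra, ``Noise-resistant Boolean functions are juntas,'' manuscript, 2002.
\bibitem{Wit} H. S. Witsenhausen, ``On sequences of pairs of dependent random variables,'' \emph{SIAM J. Appl. Math.}, vol. 28, 1975.
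\bibitem{Sab} G. Sabidussi, ``Graph multiplication,'' \emph{Math. Z.}, vol. 72, 1960.
\bibitem{DFH} I. Dinur, Y. Filmus, and P. Harsha, ``Analyzing Boolean functions on the biased hypercube via higher-dimensional agreement tests,'' in \emph{Proc. ACM-SIAM SODA}, 2019.
\bibitem{Orn} D. Ornstein, ``Bernoulli shifts with the same entropy are isomorphic,'' \emph{Adv. Math.}, vol. 4, 1970.
\bibitem{Tho} J.-P. Thouvenot, ``Quelques propri\'et\'es des syst\`emes dynamiques qui se d\'ecomposent en un produit de deux syst\`emes dont l'un est un sch\'ema de Bernoulli,'' \emph{Israel J. Math.}, vol. 21, 1975.
\bibitem{KM} A. S. Kechris and B. D. Miller, \emph{Topics in Orbit Equivalence}. Springer, 2004.
\bibitem{OD} R. O'Donnell, \emph{Analysis of Boolean Functions}. Cambridge Univ. Press, 2014.
\end{thebibliography}

\end{document}
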